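# Folded supersymmetric lattice models and metaplectic Iwahori Whittaker functions of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brubaker, Buciumas, Bump and Gustafsson expressed the Iwahori Whittaker functions on one $n$-fold cover of $\mathrm{GL}_r$ as partition functions of a solvable lattice model. We prove the corresponding theorem for every split group of classical type and every cover in their framework. In types $B$, $C$ and $D$ we fold each row of their model in half and insert a solution of the reflection equation at the fold. For $\mathrm{Sp}_{2r}$, $\mathrm{SO}_{2r+1}$ and $\mathrm{SO}_{2r}$, the boundary conditions are in bijection with the data specifying a Whittaker value. We also obtain a model with monomial weights, and a Tokuyama-type formula for the spherical Whittaker functions of all these covers.

## 1. Introduction

This paper extends the correspondence of [BBBG] between metaplectic Iwahori Whittaker functions and supersymmetric lattice models from $\mathrm{GL}_r$ to the other classical groups. There are three results.

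- Every value of every Iwahori Whittaker function on a cover of a split group of type $B$, $C$ or $D$ is computed by a solvable lattice model with U-turns (Theorem A). The degree of the cover, its quadratic form and the isogeny class of the group are arbitrary.
- After adding at most two supercolors, all Boltzmann weights can be taken to be monomials (Theorem B).
- Forgetting the colors gives a Tokuyama-type formula for the spherical Whittaker functions of all these covers (Theorem C).

The Casselman–Shalika formula [CS] evaluates the spherical Whittaker function of a linear group. For $\mathrm{GL}_r$, Tokuyama's formula [To] rewrites the answer as a six-vertex partition function. This description was extended to covers in [BBB, Fr], to Iwahori fixed vectors in [BBBG2], and to both at once in [BBBG]. The last paper also computes the Whittaker functions of every Cartan type by a recursion, building on [CGP, PP]. Its main theorem, which identifies them with partition functions, is confined to type $A$.

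### 1.1. Folded lattice models

A row of the model in [BBBG] begins with a supercolor ("scolor") and ends with a color. We use a row that extends to negative positions and has signed colors, and we fold it at the origin. Each vertical line then meets the row twice.

The new feature is that a scolor can run around a closed loop through the fold. These loops contribute to the recursion for the last simple reflection. The weights at the fold must therefore solve the reflection equation and also produce the correct Demazure–Whittaker operator once the loops are summed. We give one family of weights that does both in all cases.

### 1.2. Connecting the models to metaplectic groups

For $\mathrm{Sp}_{2r}$, $\mathrm{SO}_{2r+1}$ and $\mathrm{SO}_{2r}$ the main theorem reads
$$Z_{\mu,\theta,w\pi}(\mathbf z)=\mathbf z^\rho\,\phi_{\rho-\theta,w}(\mathbf z;\varpi^{-\lambda}w'),\qquad w'\mu=\lambda+\rho .$$
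The scolors $\theta$ select the Whittaker functional, the colors $w\pi$ select the Iwahori fixed vector, and the top boundary $\mu$ selects the group element. The proof matches a base case and a recursion. Its only $p$-adic input is the recursion of [BBBG].

One would like such a theorem for every Cartan type. We do not reach the exceptional types; Section 4.4 explains the obstruction.

### 1.3. Connections to other works

U-turn models for spherical Whittaker functions of $\mathrm{SO}_{2r+1}$ go back to Hamel–King [HK] and Ivanov [Iv]. A model for the double cover of $\mathrm{Sp}_{2r}$ was proposed in [BBCG] and evaluated in [MSW]. Gray [Gr] constructed a solvable model for odd covers of $\mathrm{SO}_{2r+1}$ and conjectured that it gives a spherical Whittaker function. His model differs from the one in Theorem C. Friedberg and Zhang [FZ1, FZ2] obtained crystal formulas for Whittaker coefficients on covers of odd orthogonal and symplectic groups.

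Colored U-turn models appear in [BS, Zh]. Gustafsson and Westerlund [GW] proved Yang–Baxter equations mixing left- and right-moving rows, and announced a model for Iwahori Whittaker functions of types $B$ and $C$. Models for unramified quasi-split linear groups are announced in [FFG]. The linear cases of Theorem A may overlap with those projects. Buciumas [Bu] relates intertwining operators on odd covers of $\mathrm{Sp}_{2r}$ to $K$-matrices. We know of no earlier lattice model for metaplectic Iwahori Whittaker functions outside type $A$.

Several tools are borrowed. The bulk weights are those of [BBBG], the double-row argument is Sklyanin's [Sk], and Lemma 2.5 is due to Isaev and Ogievetsky [IO]. The operators (2.13) are modeled on those of [No, SSV]. Color merging is an idea from [BW].

**Contents.** Section 2 constructs and solves the model. Section 3 recalls the Whittaker recursion and writes it in coordinates. Section 4 proves Theorems A, B and C.

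## 2. Folded supersymmetric lattice models

### 2.1. The model

Fix positive integers $r,n$, a nonzero number $v$ with a square root, and a set of *positions* $P=\mathbb Z$ or $P=\frac12+\mathbb Z$. A *label* is a *color* $c\in\{\pm1,\dots,\pm r\}$ or a *scolor* $y\in P/n\mathbb Z$. The two kinds are regarded as distinct, and a position also stands for its scolor. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

**Assumption 2.1.** We are given functions $g(y,y')$ and $h(y)$ of scolors, and constants $\tau\neq0$ and $\beta_k=\beta_{k+2}$ ($k\in\mathbb Z$), such that
$$g(y,y)=-v,\qquad g(y,y')g(y',y)=v\ \ (y\ne y'),\qquad g(y,y')=g(-y',-y),$$
$$h(p)h(-p)=\tau\ \ \text{if } n\nmid 2p,\qquad h(p)\bigl(h(p)-\beta_k\bigr)=\tau\ \ \text{if } 2p=kn .$$

Fix $0<\epsilon<1/(4r)$ and a large $N\in P$. A *row* has a vertex $(p,c)$ for each position $p$ with $|p|\le N$ and each color $c$, placed at the coordinate $t(p,c)=p-\epsilon c$. It also has a bivalent vertex, the *bend*, at $t=0$. The row is traversed in order of decreasing $t$. We fold it so that the half $t>0$ lies above the half $t<0$, with $(p,c)$ and $(-p,-c)$ on the same vertical line:

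```
 start ──(N,-r)── ··· ──(p,c)──── ··· ──╮
            │             │            bend
 end   ──(-N,r)── ··· ──(-p,-c)── ··· ──╯
```

A state assigns a label to each edge of a row, and $0$ (empty) or $1$ (filled) to each vertical edge. In a row with parameter $z$, the nonzero weights at the vertex $(p,c)$ are as follows.

| incoming | top | outgoing | bottom | weight |
|---|---|---|---|---|
| any label $a$ | 0 | $a$ | 0 | $1$ |
| color $a$ | 1 | $a$ | 1 | $v^{[a<c]}$ |
| scolor $y$ | 1 | $y$ | 1 | $g(y,p)$ |
| color $c$ | 0 | scolor $p$ | 1 | $(1-v)z^{-p}$ |
| scolor $p$ | 1 | color $c$ | 0 | $z^{p}$ |

In the last two cases we say that $c$ is *deposited* and *collected*, respectively. Up to a change of basis, these are the monochrome weights of [BBBG].

To define the weights at the bend, put $u=z^nv^{-n/2}$ and
$$\gamma_k=\begin{cases}\beta_k+\frac{1-v}{v}\,h(kn/2)&\text{if } kn/2\in P,\\ \beta_k/\sqrt v&\text{otherwise,}\end{cases}\qquad f_k=\frac{\gamma_ku^{-k}+\gamma_{k+1}u^{-k-1}}{1-u^{-2}} .$$
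Then
$$f_k-f_{k+1}=\gamma_ku^{-k},\qquad f_{k+2}=u^{-2}f_k. \tag{2.1}$$
For $s\in\frac12\mathbb Z$ let $s^+$ be the least position that is at least $s$, and put
$$F(s)=v^{1-s^+}f_{\lceil 2s/n\rceil}.$$
Note that $F(s+n)=z^{-2n}F(s)$. For a color $c$ put $s_c=\frac12[c>0]$, so that $t(p,c)>0$ exactly when $p\ge s_c$.

The weight $\mathsf K(a,b)$ of a bend with incoming label $a$ and outgoing label $b$ is
$$\begin{gathered}\mathsf K(c,c)=\tau^{[c<0]},\qquad \mathsf K(c,-c)=F(s_c)\qquad\text{for colors},\\ \mathsf K(p,y)=[y=p]\,\frac{h(-p)}{g(p,-p)}+[y=-p]\,v^{-1}z^{2p}F(p)\qquad\text{for scolors}.\end{gathered}\tag{2.2}$$
All other bend weights are zero.

Now stack $r$ folded rows, with parameters $z_1,\dots,z_r$ from top to bottom. Let $\pi=(r,r-1,\dots,1)$. The boundary data consist of $\mu\in P^r$, a tuple of scolors $\theta$, and a signed permutation $d$ of $\pi$:

- Row $i$ starts with the scolor $\theta_i$ and ends with the color $d_i$.
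- On the top boundary, the filled lines are those through the vertices $(\mu_j,\pi_j)$.
- The bottom boundary is empty.

Let $Z_{\mu,\theta,d}$ be the sum over all states of the product of the weights, and put $Z_{\mu,d}=\sum_\theta Z_{\mu,\theta,d}$.

Two conservation laws follow from the weights. First, a row that starts with a scolor and ends with the color $c$ reduces the number of filled lines of color $\pm c$ by one, and preserves this number for the other pairs of colors. Second, a weight with incoming label $a$ and outgoing label $b$ lies in $z^{a-b}\mathbb C(z^n)$, where colors count as $0$ in the exponent. Hence
$$Z_{\mu,\theta,d}\in\mathbf z^\theta\,\mathbb C(z_1^n,\dots,z_r^n).\tag{2.3}$$
Let $\mathcal F$ be the direct sum over $\theta$ of the spaces in (2.3).

### 2.2. The ground state

**Lemma 2.2.** *Let $(p_1,c_1),\dots,(p_r,c_r)$ be the vertices with $t>0$ on the filled lines of the top boundary, in order of decreasing $t$. Then*
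$$Z_{\mu,c}=\tau^{\#\{j\,:\,c_j<0\}}\,v^{\operatorname{inv}(c)}\,\mathbf z^p,\qquad \operatorname{inv}(c)=\sum_{i<j}\bigl([c_i<c_j]+[c_i+c_j<0]\bigr).$$

*Proof.* Every color carried or deposited by the upper half of the first row was collected from the top boundary, so it is not $-c_1$. Thus no vertex of color $c_1$ in the lower half has a filled top edge.

The final color $c_1$ therefore comes from the bend. It also enters the bend as $c_1$, and it was collected at $(p_1,c_1)$. Before that vertex all top edges are empty, so the row starts with the scolor $p_1$.

This determines the first row. The other filled lines pass straight through both halves, and the weight is
$$z_1^{p_1}\,\tau^{[c_1<0]}\prod_{j>1}v^{[c_1<c_j]+[c_1<-c_j]}.$$
Repeat the argument for the remaining rows. ∎

### 2.3. The R-matrix and the Yang–Baxter equation

Let $V$ have a basis $e_a$ indexed by the labels. Let $L^{p,c}(z)$ be the matrix of weights on $V\otimes\mathbb C^2$, with rows indexed by (incoming, top) and columns by (outgoing, bottom). Subscripts $1,2$ refer to the factors of $V\otimes V$; the vertical space is shared.

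Let $t$ be a real number that is not of the form $t(p,c)$. A *window* at $t$ is an interval $[b,b+n)$ containing all the numbers $t+\epsilon c$. Give the color $c$ the *height* $t+\epsilon c$, and give a scolor the height of its representative in the window. Height defines a total order $\preceq$ on labels.

Let $\deg a$ be the height of $a$ if $a$ is a scolor, and $0$ if it is a color. Put $G(z)e_a=z^{\deg a}e_a$. For colors $c,c'$ and scolors $y,y'$ put
$$\kappa(c,c')=v^{[c<c']},\quad \kappa(c,y)=1,\quad \kappa(y,c)=v,\quad \kappa(y,y')=g(y',y),$$
and define
$$T(e_a\otimes e_b)=\kappa(a,b)\,e_b\otimes e_a+(v-1)[a\preceq b]\,e_a\otimes e_b .$$
Since $\kappa(a,b)\kappa(b,a)=v$ for $a\neq b$, and $T$ acts on $e_a\otimes e_a$ by $v$ or $-1$, we have $(T-v)(T+1)=0$. The R-matrix is
$$R_t(z_1/z_2)=G_1(z_1)G_2(z_2)\Bigl(T+\frac{1-v}{1-(z_1/z_2)^n}\Bigr)G_1(z_2)^{-1}G_2(z_1)^{-1}.\tag{2.4}$$
Explicitly,
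$$R_t(\zeta)(e_a\otimes e_b)=\kappa(a,b)\,e_b\otimes e_a+\frac{1-v}{1-\zeta^n}\,\zeta^{\deg a-\deg b+n[a\preceq b]}\,e_a\otimes e_b.\tag{2.5}$$

Sliding the window replaces the lowest label, a scolor $p$, by $p+n$, which becomes the highest. This leaves (2.5) unchanged. So $R_t$ is independent of the window, and is constant in $t$ between consecutive vertices.

The next result is the auxiliary Yang–Baxter equation of [BBBG], which was checked there by computer. In the present form it has a short proof.

**Theorem 2.3.** *Let $L=L^{p,c}$, and let $t_+$ and $t_-$ be slightly above and slightly below $t(p,c)$. Then*
$$R_{t_+}(z_1/z_2)\,L_1(z_2)L_2(z_1)=L_1(z_1)L_2(z_2)\,R_{t_-}(z_1/z_2).$$

*Proof.* Use the window $[p-\frac n2,p+\frac n2)$ on both sides, and let $y$ be the scolor $p$. Then $L(z)=G(z)L(1)G(z)^{-1}$. By (2.4) it suffices to prove $T_+X=XT_-$, where $X=L_1(1)L_2(1)$ and $T_\pm$ is $T$ at $t_\pm$. The two orders differ only in the adjacent labels $c$ and $y$: we have $y\prec c$ at $t_+$ and $c\prec y$ at $t_-$.

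Write $abj$ for $e_a\otimes e_b\otimes|j\rangle$. If $a\notin\{c,y\}$, then $L$ acts on $e_a\otimes|j\rangle$ by $\lambda_a^j$, where
$$\lambda_a=\kappa(y,a)/\kappa(c,a)=\kappa(a,c)/\kappa(a,y).$$
This settles the case where neither label lies in $\{c,y\}$.

Suppose that exactly one label, $b$, lies in $\{c,y\}$, and call the other $a$. The diagonal terms of $T_\pm$ match because $a$ compares in the same way with $c$ and with $y$. The exchange terms match because $\kappa(b,a)\lambda_a^{-j}$ and $\kappa(a,b)\lambda_a^{j}$ each take the same value at $(b,j)=(c,0)$ and at $(b,j)=(y,1)$. These are the only two basis vectors that $L$ mixes.

Finally, suppose that both labels lie in $\{c,y\}$. The operator $X$ fixes $yy0$ and $cc1$, and
$$\begin{aligned}
X(cy0)&=cy0+yy1, & X(cc0)&=cc0+yc1+cy1,\\
X(yc0)&=yc0+(1-v)\,cy0-v\,yy1, & X(cy1)&=(1-v)(cc0+yc1)-v\,cy1,\\
X(yy1)&=(1-v)(yc0-v\,cy0)+v^2\,yy1, & X(yc1)&=(1-v)\,cc0-v\,yc1 .
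\end{aligned}$$
Both $T_\pm$ act by $v$ on $cc$ and by $-1$ on $yy$, while
$$T_+:\ cy\mapsto yc,\quad yc\mapsto v\,cy+(v-1)yc;\qquad T_-:\ cy\mapsto yc+(v-1)cy,\quad yc\mapsto v\,cy .$$
Substitution gives $T_+X=XT_-$ on all eight vectors. ∎

### 2.4. The reflection equation

Let $M(z)$ and $M'(z)$ be the ordered products of the matrices $L^{p,c}(z)$ along the upper and lower halves of a row. The row transfer matrix is $B(z)=M(z)\mathsf K(z)M'(z)$.

We write $t=\infty$ for $t=N+\frac12$. Let $Je_a=e_{-a}$, and let $\mathcal N$ count filled vertical edges. Let $E_t$ be the diagonal matrix that acts by $1$ on scolors and by $v^p$ on the color $c$, where $p$ is the largest position with $t(p,c)<t$. Thus $E_0e_c=v^{s_c^+-1}e_c$ and $E_\infty e_c=v^Ne_c$.

**Lemma 2.4.** *Put $K(z)=\mathsf K(z)JE_0$ and $U(z)=M(z)K(z)M(v/z)^{-1}$. Then $B(z)=U(z)E_\infty^{-1}Jv^{\mathcal N}$.*

*Proof.* With $t_\pm$ as in Theorem 2.3, we claim that
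$$JL^{-p,-c}(z)J=E_{t_-}L^{p,c}(v/z)^{-1}E_{t_+}^{-1}v^{\mathcal N},$$
where $\mathcal N$ refers to this one vertical line. On the span of $e_c\otimes|0\rangle$ and $e_p\otimes|1\rangle$, both sides equal
$$\begin{pmatrix}1&(1-v)z^p\\ z^{-p}&-v\end{pmatrix}.$$
On the other basis vectors both sides are diagonal. They act by $v^{[a>c]}$ on a color $a$ with a filled edge, by $g(p,y)$ on a scolor $y\ne p$ with a filled edge, and by $1$ otherwise.

Multiplying along the lower half gives $JM'(z)J=E_0M(v/z)^{-1}E_\infty^{-1}v^{\mathcal N}$, and the lemma follows. ∎

The next lemma is [IO, Proposition 1]. We include a proof because our $Y$ need not be invertible.

**Lemma 2.5.** *Suppose that $(T-v)(T+1)=0$ and $TYTY=YTYT$. For a constant $\xi\neq0$ put*
$$\sigma(x)=(1-x)T+(v-1)x,\qquad k(u)=(Y-\xi u)(Y-\xi/u)^{-1}.$$
*Then*
$$\sigma(u_2/u_1)\,k(u_2)\,\sigma(u_1u_2)\,k(u_1)=k(u_1)\,\sigma(u_1u_2)\,k(u_2)\,\sigma(u_2/u_1).$$

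*Proof.* Rescale $Y$ so that $\xi=1$. The element $Y'=v^{-1}TYT$ commutes with $Y$. The relations define a subalgebra of the affine Hecke algebra of $\mathrm{GL}_2$, so we may verify the identity after adjoining rational functions of $Y$ and $Y'$.

The element $\Phi=T-(v-1)Y'/(Y'-Y)$ satisfies $\Phi\,\varphi(Y,Y')=\varphi(Y',Y)\,\Phi$, and
$$\sigma(x)=(1-x)\Phi+(v-1)\frac{Y'-xY}{Y'-Y}.$$
Expand both sides of the identity in powers of $\Phi$. The coefficients of $\Phi^0$ and $\Phi^2$ agree. Those of $\Phi$ agree provided that
$$\frac{k(u_2)}{Y'-Y}\Bigl\{(1-u_2/u_1)\,k(u_1)\,(Y'-u_1u_2Y)-(1-u_1u_2)\,k'(u_1)\,(Y'-u_2Y/u_1)\Bigr\}$$
is symmetric in $Y$ and $Y'$. Here $k'$ is $k$ with $Y'$ in place of $Y$.

Multiplying the expression in braces by $(Y-1/u_1)(Y'-1/u_1)$ gives a cubic polynomial. It vanishes at $Y=Y'$, at $Y=1/u_2$ and at $Y'=u_2$. The displayed function is therefore a constant multiple of
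$$\frac{(Y-u_2)(Y'-u_2)}{(Y-1/u_1)(Y'-1/u_1)},$$
which is symmetric. ∎

**Theorem 2.6.** *The matrix $K$ satisfies the reflection equation*
$$R_0\bigl(\tfrac{z_1}{z_2}\bigr)K_1(z_2)R_0\bigl(\tfrac v{z_1z_2}\bigr)K_1(z_1)=K_1(z_1)R_0\bigl(\tfrac v{z_1z_2}\bigr)K_1(z_2)R_0\bigl(\tfrac{z_1}{z_2}\bigr).\tag{2.6}$$
*The same equation holds with $U$ and $R_\infty$ in place of $K$ and $R_0$.*

*Proof.* Use the window $[-\frac n2,\frac n2)$. If $-\frac n2\in P$, its scolor $o$ is the lowest label. Call all other labels *inner*. Negation changes the sign of the height of an inner label.

*Step 1: the form of $K$.* Put $\widehat K=G(z)^{-1}K(z)G(v/z)$. By (2.2), on the inner labels we have $\widehat K=Y+f_0$, where
$$Ye_a=\eta_ae_{-a}-\gamma_0\,[a\text{ has positive height}]\,e_a .$$
Here $\eta_c=\tau^{[c>0]}v^{s_c^+-1}$ for a color $c$, and $\eta_p=v^ph(p)/g(-p,p)$ for a scolor of height $p$. On the remaining label,
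$$\widehat Ke_o=\bigl(f_{-1}-u\,h(o)/v\bigr)e_o,$$
and we set $Ye_o=0$.

Assumption 2.1 gives $\eta_a\eta_{-a}=\tau/v$ for $a\neq-a$. It also shows that $x=h(kn/2)/v$ satisfies
$$x^2-\gamma_kx=\tau/v\qquad\text{whenever } kn/2\in P.\tag{2.7}$$
Since $\eta_0=-h(0)/v$, it follows that $Y^2+\gamma_0Y=\tau/v$ on the inner labels.

Choose $\xi$ with $\xi^2-\gamma_1\xi=\tau/v$. If $o$ exists, take $\xi=h(o)/v$, as (2.7) permits. By (2.1) we have $f_1=f_0-\gamma_0$, $f_0/u=uf_1-\gamma_1$ and $f_{-1}=u^2f_1$. These identities give
$$\widehat K\,(Y-\xi/u)=(f_1-\xi/u)(Y-\xi u)\tag{2.8}$$
both on the inner labels and on $e_o$. So $\widehat K$ is a scalar multiple of $k(u)$.

*Step 2: the constant reflection equation.* We show that $\Xi=TY_1TY_1-Y_1TY_1T$ is zero. The basis tensors involving $o$ span a $T$-stable space. On it $Y_1TY_1=0$, because $o$ is the lowest label. So $\Xi$ vanishes there.

On tensors of inner labels, the quadratic relations give
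$$T\Xi+\Xi T=(v-1)\Xi,\qquad Y_1\Xi+\Xi Y_1=-\gamma_0\Xi .$$
Thus $\ker\Xi$ is stable under $T$ and $Y_1$. It suffices to treat the generators $e_a\otimes e_b$ whose heights satisfy $0\ge a\ge b$.

- If $0>a>b$, both products give multiples of $e_{-a}\otimes e_{-b}$. They agree if $\kappa(a,b)\kappa(-b,a)=\kappa(-a,b)\kappa(-b,-a)$. For labels of the same kind this follows from $\kappa(a,b)=\kappa(-b,-a)$. For labels of different kinds both sides equal $v$.
- If $0>a=b$, then $Y_1TY_1$ sends $e_a\otimes e_a$ to a multiple of $e_{-a}\otimes e_{-a}$, and $T$ has the same eigenvalue on both.
- If $0=a>b$, then $TY_1T$ sends $e_0\otimes e_b$ to a multiple of $e_0\otimes e_{-b}$, and $Y_1$ has the same eigenvalue on both.
- If $a=b=0$, both operators act by scalars.

*Step 3: spectral parameters.* Substitute (2.4) into (2.6). The interior factors $G$ cancel, and the exterior factors agree on the two sides. Since
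$$T+\frac{1-v}{1-1/x}=\frac{\sigma(x)}{1-x},$$
what remains is the identity of Lemma 2.5, by (2.8).

*Step 4: passage to $U$.* Theorem 2.3 gives
$$R_\infty(a/b)M_1(b)M_2(a)=M_1(a)M_2(b)R_0(a/b).\tag{2.9}$$
Equivalently, $M_1(a)^{-1}R_\infty(a/b)M_1(b)=M_2(b)R_0(a/b)M_2(a)^{-1}$. Write $z'=v/z$ and take $(a,b)=(z_1',z_2)$. Then
$$U_1(z_1)R_\infty\bigl(\tfrac v{z_1z_2}\bigr)U_1(z_2)=M_1(z_1)M_2(z_2)\cdot K_1(z_1)R_0\bigl(\tfrac v{z_1z_2}\bigr)K_1(z_2)\cdot\bigl(M_1(z_2')M_2(z_1')\bigr)^{-1}.\tag{2.10}$$
Exchange $z_1$ and $z_2$ in (2.10), and multiply on the left by $R_\infty(z_1/z_2)$. Move this factor through the three terms using (2.9), then (2.6), then (2.9) again. The last step uses $z_2'/z_1'=z_1/z_2$. This proves the equation for $U$. ∎

### 2.5. Recurrence relations for the partition functions

Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\mathbb R^r$. For $i<r$ let $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$, with reflection $s_i$. Let $s_r$ change the sign of the last coordinate. Put
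$$D_i=\frac{1-v}{\mathbf z^{n\alpha_i}-1}\quad(i<r),\qquad D_r=\frac{\beta_0+\beta_1z_r^n}{z_r^{2n}-1}.\tag{2.11}$$
For $\nu\in P^r$ define
$$\mathcal T_i\,\mathbf z^\nu=g(\nu_{i+1},\nu_i)\,\mathbf z^{s_i\nu}+(1-v)\Bigl(\sum_{k\ge1}-\sum_{kn\ge\nu_i-\nu_{i+1}}\Bigr)\mathbf z^{\nu-kn\alpha_i}\qquad(i<r),\tag{2.12}$$
$$\mathcal T_r\,\mathbf z^\nu=h(\nu_r)\,\mathbf z^{s_r\nu}+\Bigl(\sum_{k\ge1}-\sum_{kn\ge2\nu_r}\Bigr)\beta_k\,\mathbf z^{\nu-kn\varepsilon_r}.\tag{2.13}$$
Each difference of sums has finitely many terms.

The sum over $k\ge1$ contributes $D_i\mathbf z^\nu$. The remainder $\Theta_i=\mathcal T_i-D_i$ satisfies $\Theta_i(\varphi f)=(s_i\varphi)\Theta_if$ for $\varphi\in\mathbb C[z_1^{\pm n},\dots,z_r^{\pm n}]$. We use this rule to extend $\Theta_i$ and $\mathcal T_i$ to $\mathcal F$.

**Lemma 2.7.** *On $\mathcal F$ we have $\mathcal T_i(\mathcal T_i+1-v)=v$ for $i<r$, and $\mathcal T_r(\mathcal T_r+\beta_0)=\tau$.*

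*Proof.* The sum $D_i+s_i(D_i)$ equals $v-1$ for $i<r$ and $-\beta_0$ for $i=r$. Each left side therefore equals $\Theta_i^2-D_i\,s_i(D_i)$, which is linear over $\mathbb C(z_1^n,\dots,z_r^n)$. So we need only check a spanning set over that field.

For $i<r$, the operator $\mathcal T_i$ acts as $T$ on monomials whose exponents lie in one window. For $i=r$ and $0\le p\le n/2$ we have
$$\mathcal T_rz_r^{-p}=\bigl(h(-p)-[2p=n]\beta_1\bigr)z_r^p-\beta_0z_r^{-p},$$
and $\mathcal T_rz_r^p=h(p)z_r^{-p}$ if $p>0$. Now apply Assumption 2.1. ∎

The next lemma sums the scolor loops.

**Lemma 2.8.** *Consider one row with parameter $z=z_r$ and empty bottom boundary. Suppose that the only filled top edge is at $(p,c)$, where $t(p,c)>0$, and sum over the starting scolor. The partition function is $\tau^{[c<0]}z^p$ if the row ends with $c$. It is $(\mathcal T_r+[c<0]\beta_0)z^p$ if the row ends with $-c$.*

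*Proof.* The first assertion follows as in Lemma 2.2. For the second there are three kinds of state.

1. The color is collected at $(p,c)$ and changes sign at the bend. The weight is $z^pF(s_c)$.
2. It is collected at $(p,c)$, deposited at $(b,c)$ with $s_c\le b<p$, and collected again at $(-b,-c)$. The weight is $(1-v)z^{p-2b}\mathsf K(b,-b)$.
3. The filled line crosses the upper half and is collected at $(-p,-c)$. The total weight is
$$\sum_\theta g(\theta,p)\,\mathsf K(\theta,-p)\,z^{-p}=h(p)z^{-p}-z^pF(p).$$

We claim that for $s\in\frac12\mathbb Z$,
$$F(s)-F(s+\tfrac12)+[s\in P]\,(1-v)z^{-2s}\mathsf K(s,-s)=[n\mid 2s]\,\beta_{2s/n}\,z^{-2s}.\tag{2.14}$$
Put $\delta_s=[n\mid2s]\,\gamma_{2s/n}z^{-2s}$. If $s\notin P$, then (2.1) gives $F(s)-F(s+\frac12)=\sqrt v\,\delta_s$. If $s\in P$, then
$$F(s+\tfrac12)=v^{-1}F(s)-\delta_s,\qquad z^{-2s}\mathsf K(s,-s)=v^{-1}\bigl(F(s)-[n\mid2s]\,h(s)z^{-2s}\bigr).$$
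In both cases (2.14) follows from the definition of $\gamma_k$.

Sum (2.14) over $s_c\le s<p$. The three contributions then add up to
$$h(p)z^{-p}+\sum_{2s_c\le kn<2p}\beta_kz^{p-kn},$$
which is the stated value. ∎

**Proposition 2.9.** *We have $Z_{\mu,s_id}=\mathcal T_iZ_{\mu,d}$ if $i<r$ and $d_i>d_{i+1}$. We have $Z_{\mu,s_rd}=\mathcal T_rZ_{\mu,d}$ if $d_r>0$.*

*Proof.* First let $i<r$. Consider the entry of $U_1(z_i)R_\infty(v/z_iz_{i+1})U_1(z_{i+1})$ in the row $(\theta_i,\theta_{i+1})$ and the column $(-d_{i+1},-d_i)$. The R-matrix must change a color into a scolor in the second factor. Only the exchange term of (2.5) does this, so the entry is
$$v\,U(z_i)_{\theta_i,-d_i}\,U(z_{i+1})_{\theta_{i+1},-d_{i+1}} .$$
Each of these two factors changes $\mathcal N$ by one. By Lemma 2.4, the entry therefore equals
$$B(z_i)_{\theta_i,d_i}\,B(z_{i+1})_{\theta_{i+1},d_{i+1}}\,v^{2N-2\mathcal N}.$$

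The matrix $R_\infty(z_i/z_{i+1})$ is block diagonal with respect to the number of colors. On pairs of colors it equals $T-D_i$, and commutes with $e_a\otimes e_b\mapsto e_{-b}\otimes e_{-a}$. If $d_i>d_{i+1}$, then $T(e_{d_i}\otimes e_{d_{i+1}})=e_{d_{i+1}}\otimes e_{d_i}$.

Let $\mathbf Z_d=\sum_\theta Z_{\mu,\theta,d}\,e_{\theta_1}\otimes\dots\otimes e_{\theta_r}$. The reflection equation for $U$, applied in rows $i$ and $i+1$, now gives
$$R_\infty(z_i/z_{i+1})\,\mathbf Z_d(s_i\mathbf z)=\mathbf Z_{s_id}(\mathbf z)-D_i\mathbf Z_d(\mathbf z),$$
where the R-matrix acts on factors $i$ and $i+1$.

Add the components of this equation. By (2.5), the component $Z_{\mu,\theta,d}$ contributes
$$\bigl(g(\theta_{i+1},\theta_i)-D_i\mathbf z^{j\alpha_i}\bigr)\,s_iZ_{\mu,\theta,d}$$
to the left side, where $0<j\le n$ and $j\equiv\theta_i-\theta_{i+1}\pmod n$. By (2.3) and (2.12) this is $\Theta_iZ_{\mu,\theta,d}$. The first relation follows.

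Now let $i=r$. By conservation, the last row receives exactly one filled line, at a vertex $(p,c)$ with $t(p,c)>0$ and $c=\pm d_r$. The rows above it involve neither $z_r$ nor the sign of $d_r$.

By Lemma 2.8, the values of the last row for the final colors $d_r$ and $-d_r$ are $z_r^p$ and $\mathcal T_rz_r^p$ if $c>0$. They are $(\mathcal T_r+\beta_0)z_r^p$ and $\tau z_r^p$ if $c<0$. In each case the second value is $\mathcal T_r$ applied to the first, by Lemma 2.7. ∎

The operators $\mathcal T_i$ are invertible, so Lemma 2.2 and Proposition 2.9 determine every $Z_{\mu,d}$. In particular these functions are finite sums of monomials.

## 3. Metaplectic Iwahori Whittaker functions

### 3.1. Metaplectic preliminaries

We adopt the setting of [BBBG, §3]. Let $\mathbf G$ be a split reductive group with irreducible root system over a non-archimedean local field. Let $\varpi$ be a uniformizer, and assume that the residue cardinality satisfies $v^{-1}\equiv1\pmod{2n_0}$.

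Let $\Lambda$ be the cocharacter lattice and $W$ the Weyl group. Let $\Delta\subset\Lambda$ be the root system of the dual group, with Weyl vector $\rho$. Let $\widetilde G$ be the $n_0$-fold cover attached to a $W$-invariant bilinear form $\mathsf B$ on $\Lambda$, and put $Q(\lambda)=\mathsf B(\lambda,\lambda)/2$. Define
$$n_\alpha=n_0/\gcd(n_0,Q(\alpha)),\qquad \Lambda^{(n_0)}=\{\lambda\in\Lambda:\mathsf B(\lambda,\Lambda)\subset n_0\mathbb Z\}.$$
The normalized Gauss sums $\mathsf g(a)$ have period $n_0$. They satisfy $\mathsf g(0)=-v$, and $\mathsf g(a)\mathsf g(-a)=v$ when $n_0\nmid a$.

The unramified principal series has a basis of Whittaker functionals $\Omega_\omega$, indexed by $\omega\in\Lambda/\Lambda^{(n_0)}$. Its Iwahori fixed vectors have the standard basis $\Phi_w$, indexed by $w\in W$. With the normalizations of [BBBG], put
$$\phi_{\omega,w}(\mathbf z;x)=\delta^{1/2}(x)\,\Omega_\omega^{\mathbf z^{-1}}\bigl(x\cdot\Phi_w^{\mathbf z^{-1}}\bigr),\qquad x\in\widetilde G .$$

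A weight $\lambda$ is *$w'$-almost dominant* if $\langle\lambda+\rho,\alpha^\vee\rangle\ge0$ for every simple root $\alpha$, with equality only when $w'^{-1}\alpha<0$.

**Theorem 3.1** ([BBBG, Lemma 3.7, Propositions 3.8 and 3.14, Theorems 3.12 and 3.16]). *The functions $\phi_{\omega,w}$ are determined by their values at the elements $\varpi^{-\lambda}w'$. These values vanish unless $\lambda$ is $w'$-almost dominant. For such a pair $(\lambda,w')$ put*
$$\psi_w=\mathbf z^\rho\sum_\omega\phi_{\omega,w}(\mathbf z;\varpi^{-\lambda}w').$$

*(a) We have $\psi_{w'}=v^{\ell(w')}\mathbf z^{\lambda+\rho}$.*

*(b) If $\alpha$ is simple and $\ell(s_\alpha w)>\ell(w)$, then $\psi_{s_\alpha w}=\mathcal T_\alpha\psi_w$. Here, with $m=\langle\nu,\alpha^\vee\rangle$,*
$$\mathcal T_\alpha\mathbf z^\nu=\mathsf g(-Q(\alpha)m)\,\mathbf z^{s_\alpha\nu}+(1-v)\Bigl(\sum_{k\ge1}-\sum_{kn_\alpha\ge m}\Bigr)\mathbf z^{\nu-kn_\alpha\alpha}.$$

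*(c) The summand indexed by $\omega$ consists of the terms of $\psi_w$ with exponents in $\rho-\omega+\Lambda^{(n_0)}$.*

The operator $\mathcal T_\alpha$ is the averaged operator $\mathbb T_i$ of [BBBG] conjugated by $\mathbf z^\rho$, with its divided difference expanded as a geometric series.

### 3.2. The Demazure–Whittaker operators in coordinates

Suppose that $\Delta$ has type $B_r$ or $C_r$ with $r\ge2$, or type $D_r$ with $r\geq3$. Identify its span with $\mathbb R^r$, so that the simple roots are $\alpha_1,\dots,\alpha_{r-1}$ and a last root $\alpha$.

Let $\lambda^0$ be the $W$-invariant component of $\lambda$. The operators in Theorem 3.1 commute with $\mathbf z^{\lambda^0}$. Choose $P$ so that $\lambda-\lambda^0+\rho\in P^r$. Put
$$Q_1=Q(\alpha_1),\qquad n=n_{\alpha_1},\qquad g(y,y')=\mathsf g\bigl(Q_1(y-y')\bigr),$$
and choose the remaining parameters from the following table.

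| $\Delta$ | $\alpha$ | $\tau$ | $\beta_0$ | $\beta_1$ | $h(p)$ |
|---|---|---|---|---|---|
| $B_r$ | $\varepsilon_r$ | $v$ | $1-v$ | $(1-v)[n_\alpha=n]$ | $\mathsf g(-Q_1p)$ |
| $C_r$ | $2\varepsilon_r$ | $v$ | $1-v$ | $(1-v)[n\text{ even}]$ | $\mathsf g(-2Q_1p)$ |
| $D_r$ | $\varepsilon_{r-1}+\varepsilon_r$ | $1$ | $0$ | $0$ | $1$ |

**Lemma 3.2.** *These parameters satisfy Assumption 2.1, and $\mathcal T_{\alpha_i}=\mathcal T_i$ for $i<r$. In types $B$ and $C$ we have $\mathcal T_\alpha=\mathcal T_r$. In type $D$ we have $\mathcal T_r=s_r$ and $\mathcal T_\alpha=s_r\mathcal T_{r-1}s_r$.*

*Proof.* The assertions about $g$ and $\mathcal T_{\alpha_i}$ are immediate. So are those for type $D$, since $\alpha=s_r\alpha_{r-1}$ and $Q(\alpha)=Q_1$.

In type $B$ we have $Q(\alpha)=Q_1/2$ and $m=2\nu_r$. In type $C$ we have $Q(\alpha)=2Q_1$ and $m=\nu_r$. In both cases $n_\alpha\alpha=n'\varepsilon_r$ with $n'\in\{n,2n\}$, and the table says that
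$$\beta_k=(1-v)[n'\mid kn],\qquad h(\nu_r)=\mathsf g(-Q(\alpha)m).$$
The condition $kn_\alpha\ge m$ is equivalent to $kn'\ge2\nu_r$. Hence $\mathcal T_\alpha=\mathcal T_r$.

The function $h$ has period $n$. It equals $-v$ when $n'\mid2p$, and satisfies $h(p)h(-p)=v$ otherwise. Suppose that $2p=kn$. Then either $h(p)=-v$ and $\beta_k=1-v$, or $h(p)^2=v$ and $\beta_k=0$. In both cases $h(p)(h(p)-\beta_k)=v$. ∎

## 4. Main theorem and conclusions

### 4.1. The main theorem

**Theorem A.** *Let $\widetilde G$ be any cover as in Section 3.1, with $\Delta$ of type $B_r$, $C_r$ or $D_r$, and use the parameters of Section 3.2. Let $w,w'\in W$, let $\lambda$ be $w'$-almost dominant, and put $\mu=w'^{-1}(\lambda-\lambda^0+\rho)$. Then*
$$\mathbf z^\rho\sum_\omega\phi_{\omega,w}(\mathbf z;\varpi^{-\lambda}w')=\mathbf z^{\lambda^0}\,Z_{\mu,w\pi}(\mathbf z).\tag{4.1}$$
*The summand indexed by $\omega$ is the part of the right side with exponents in $\rho-\omega+\Lambda^{(n_0)}$.*

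*If $\mathbf G$ is $\mathrm{Sp}_{2r}$, $\mathrm{SO}_{2r+1}$ or $\mathrm{SO}_{2r}$, then for every $\theta$,*
$$Z_{\mu,\theta,w\pi}(\mathbf z)=\mathbf z^\rho\,\phi_{\rho-\theta,w}(\mathbf z;\varpi^{-\lambda}w').\tag{4.2}$$
*For these groups the data $(\lambda,w',\omega,w)$ correspond bijectively to the boundary conditions $(\mu,\theta,d)$ with $d\in W\pi$.*

*Proof.* Put $p=w'\mu$ and $c=w'\pi$. The vector $\pi$ is strictly dominant. So for a positive root $\alpha'$, the condition $w'^{-1}\alpha'<0$ is equivalent to $\langle c,\alpha'^\vee\rangle<0$. Since $\epsilon$ is small, almost dominance says exactly that $p-\epsilon c$ is strictly dominant.

In types $B$ and $C$, it follows that the $(p_j,c_j)$ are the vertices of Lemma 2.2, in the order used there. Moreover $\ell(w')=\operatorname{inv}(c)+\#\{j:c_j<0\}$. As $\tau=v$, we obtain
$$Z_{\mu,w'\pi}=v^{\ell(w')}\mathbf z^p.\tag{4.3}$$

In type $D$, we may have to replace $(p_r,c_r)$ by its negative to obtain the list of Lemma 2.2. This does not change $\operatorname{inv}(c)$, which equals $\ell(w')$. Since $\mathcal T_r=s_r$ is an involution, Proposition 2.9 gives $Z_{\mu,s_rd}=s_rZ_{\mu,d}$ for all $d$. Hence (4.3) holds in type $D$ too.

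For a simple root $\alpha'$, we have $\ell(s_{\alpha'}w)>\ell(w)$ exactly when $\langle w\pi,\alpha'^\vee\rangle>0$. In that case Proposition 2.9 and Lemma 3.2 give
$$Z_{\mu,s_{\alpha'}w\pi}=\mathcal T_{\alpha'}Z_{\mu,w\pi}.$$
For the last root in type $D$, apply the relations for $s_r$, $s_{r-1}$ and $s_r$ in turn. The middle one applies because $d_{r-1}>-d_r$ for $d=w\pi$.

By Theorem 3.1, the two sides of (4.1) agree at $w=w'$ and satisfy the same invertible recursion. They therefore agree for all $w$. The statement about the summands is Theorem 3.1(c).

For the three named groups, $\Lambda=\mathbb Z^r$ and $\mathsf B$ is $Q_1$ times the dot product. So $\lambda^0=0$ and $\Lambda^{(n_0)}=n\mathbb Z^r$, and (4.2) follows from (2.3). Finally, $\mu-\epsilon\pi$ is regular for every $\mu\in P^r$. Exactly one $w'$ makes it dominant, which gives the bijection. ∎

**Example 4.1.** For every cover of $\mathrm{SO}_{2r+1}$, all the $\gamma_k$ vanish. The bend then preserves labels, with weight $v$ on negative colors and weight $1$ otherwise.

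Take the trivial cover of $\mathrm{SO}_5$, with $\mu=(2,1)$ and $d=(-1,2)$. There are three states, with weights
$$v^2z_1^{-1}z_2^2,\qquad -v(1-v)z_1,\qquad -v(1-v)z_2 .$$
Their sum is $\mathcal T_1\mathcal T_2(z_1^2z_2)$, as the theorem predicts.

**Remark 4.2.** Type $A$ needs no new model. The ground state evaluation and the recursion in [BBBG, Lemma 2.5 and Proposition 2.12] hold for any function $g$ satisfying the Gauss sum relations. With $n=n_{\alpha_1}$ and $g(a)=\mathsf g(Q_1a)$, they match Theorem 3.1 for an arbitrary cover of type $A$, up to a $W$-invariant monomial. Thus all classical types are covered.

### 4.2. Monomial weights

The bend weights (2.2) are rational functions in general. We now remove their denominators, keeping the parameters of Section 3.2. Modify the ordered set $P$ at each point $kn/2$ as follows.

- If $\beta_k\ne0$ and $kn/2\notin P$, adjoin $kn/2$ as an *auxiliary* point.
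- If $\beta_k=0$ and $kn/2\in P$, replace that point by two adjacent *twins* $y^-<y^+$.

The resulting ordered set $\widehat P$ has $\hat n\le n+2$ points in each period. Identify it with $\mathbb Z$ or $\frac12+\mathbb Z$, so that its reflection is negation and its period is $\hat n$. Let $e:\widehat P\to\frac12\mathbb Z$ remember the original point, and define the linear substitution $e_*\mathbf z^\nu=\mathbf z^{e(\nu)}$.

Keep $\tau$ and the $\beta_k$. Put $\hat h=-v$ on auxiliary points and $\hat h=h\circ e$ elsewhere. Put $\hat g(y,y)=-v$. For distinct scolors, put:

- $\hat g=\sqrt v$ if either scolor is auxiliary;
- $\hat g(y^-,y^+)=-1$ and $\hat g(y^+,y^-)=-v$ for twins;
- $\hat g(y,y')=g(e(y),e(y'))$ in all other cases.

These data satisfy Assumption 2.1.

Given $\mu$, let $(p_j,c_j)$ be as in Lemma 2.2. Lift $p_j$ to $\hat p_j\in\widehat P$, choosing the upper twin when there is a choice. Fill the top edges at the vertices $(\hat p_j,c_j)$, and write $\widehat Z_d$ for the partition function summed over the starting scolors.

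**Theorem B.** *The bend in this model is diagonal with constant entries, so every Boltzmann weight is a constant times a power of one $z_i$. For every $d$ we have $e_*\widehat Z_d=Z_{\mu,d}$. In particular, Theorem A holds with $e_*\widehat Z_{w\pi}$ on the right side of (4.1).*

*Proof.* By construction, $k\hat n/2\in\widehat P$ exactly when $\beta_k\ne0$. In that case $\beta_k=1-v$ and $\hat h(k\hat n/2)=-v$. Hence every $\hat\gamma_k$ is zero, which proves the first assertion.

The lift preserves the order of the filled vertices and the condition $t>0$. By Lemma 2.2, $e_*\widehat Z_c=Z_{\mu,c}$. By Lemma 2.7 and Proposition 2.9, it remains to prove $e_*\widehat{\mathcal T}_i=\mathcal T_ie_*$ on the span of the monomials with no auxiliary exponent. This span is stable under the $\widehat{\mathcal T}_i$.

For $i<r$, compare the conditions $\nu_{i+1}+k\hat n\ge\nu_i$ and $e(\nu_{i+1})+kn\ge e(\nu_i)$ in (2.12). They differ only when $(\nu_i,\nu_{i+1}+k\hat n)=(y^+,y^-)$ is a pair of twins. In that case $e_*\widehat{\mathcal T}_i\mathbf z^\nu$ lacks the term $-(1-v)\mathbf z^{s_ie(\nu)}$. This is compensated by the value $\hat g(y^-,y^+)=-v-(1-v)$. In all other cases the terms match directly.

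For $i=r$, the conditions in (2.13) can differ only when $\nu_r$ is a twin with $2e(\nu_r)=kn$. Then $\beta_k=0$, so the two sides agree. ∎

### 4.3. Spherical Whittaker functions

Let $\lambda$ be dominant, and put $p=\lambda-\lambda^0+\rho$. The spherical Whittaker functions are $\phi_\omega^\circ=\sum_w\phi_{\omega,w}$.

Define a *one-color model* from the model of Theorem B as follows.

- There is a single color $\bullet$, and each row has one vertex for each nonzero position in $\widehat P$ up to the cutoff.
- The vertex weights are those of Section 2.1, with $v^{[a<c]}$ replaced by $1$.
- The bend has weight $1$ on $\bullet$, and weight $\hat h(-y)/\hat g(y,-y)$ on the scolor $y$.
- Each row starts with an arbitrary scolor and ends with $\bullet$.
- The filled top edges are at the lifts of $|p_1|,\dots,|p_r|$, and the bottom is empty.

In type $D$, retain only the states in which the number of bends carrying a scolor is even if $p_r>0$, and odd if $p_r\le0$. Let $Z^\circ_\lambda$ be the resulting partition function.

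**Theorem C.** *For every cover in Theorem A,*
$$\mathbf z^\rho\sum_\omega\phi^\circ_\omega(\mathbf z;\varpi^{-\lambda})=\mathbf z^{\lambda^0}\,e_*Z^\circ_\lambda .$$
*The individual summands are recovered as in Theorem A.*

*Proof.* We first show that the sum of $\widehat Z_d$ over all signed permutations $d$ equals the one-color partition function without the parity condition.

Define a linear map $\iota$ from the one-color spaces to the colored ones. It fixes scolors and sends $e_\bullet$ to $\sum_ce_c$. At a nonzero position, it sends an empty edge to the empty block of $2r$ edges. It sends a filled edge to the sum of the $2r$ configurations with exactly one filled edge. The lines at position $0$, if there are any, are left empty.

We claim that $B(z)\iota=\iota B^\circ(z)$, where $B^\circ$ is the one-color transfer matrix.

Consider the block of vertices at a position $b\neq0$, in which the colors occur in increasing order. Fix its incoming label and the set $\Sigma$ of filled top edges. Sum over the outgoing color, if there is one, and over the bottom configurations of a fixed size $0$ or $1$. We must obtain the one-color weight if $|\Sigma|\le1$, and zero otherwise. By conservation, only two cases involve more than one state.

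- The incoming label is a color $a$, and $\Sigma=\{c\}$ with $a<c$. The color crosses the filled line with weight $v$, or it is deposited and $c$ is collected, with weight $1-v$. The sum is $1$.
- The incoming label is the scolor $b$, and $\Sigma=\{c<c'\}$. Collecting $c$ gives $vz^b$, and collecting $c'$ gives $-vz^b$. The sum is $0$.

The other cases are read directly from the table.

It remains to treat the bend. If $0\notin\widehat P$, then $\tau=1$ and the bend is the identity on colors, so it commutes with $\iota$.

If $0\in\widehat P$, then $\tau=v$ and $\hat h(0)=-v$. Treat the bend and the vertices at position $0$ as one block with empty bottom. If its top is empty, a scolor passes with its bend weight and a positive color passes with weight $1$. A negative color either passes with weight $v$, or is deposited and collected with weight $1-v$. The total is again $1$.

If the top of this block is not empty, conservation forces it to consist of one line. That line is collected in the upper half with total weight $v$, or in the lower half with total weight $-v$. These cancel, and the claim is proved.

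Apply the claim to all $r$ rows. Tuples of final colors that are not signed permutations contribute nothing, by conservation. This proves the statement about $\sum_d\widehat Z_d$. In types $B$ and $C$, the theorem now follows from Theorem B with $w'=1$.

In type $D$ we must select the $d$ with an even number of negative entries. Replace $\hat h$ by $-\hat h$, which preserves Assumption 2.1. This fixes the ground state and changes the sign of $\widehat{\mathcal T}_r$. It therefore multiplies $\widehat Z_d$ by $(-1)^j$, where $j$ is the total number of negative entries in $d$ and in the top colors $c$.

The same replacement multiplies each one-color state by $-1$ for every bend carrying a scolor. The tuple $c$ has no negative entry if $p_r>0$, and one if $p_r\le0$. Taking half the sum or half the difference of the two identities gives the stated parity condition. ∎

### 4.4. The exceptional types

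Our argument realizes each simple reflection by exchanging two row parameters, possibly with inversion, or by inverting one. The corresponding roots are proportional to $\varepsilon_i\pm\varepsilon_j$ or $\varepsilon_i$. An irreducible root system made of such vectors is classical. Theorem A and Remark 4.2 therefore cover every irreducible root system that a model of this shape can realize.

A solvable model for $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$ would need a different action of the Weyl group on its rows. We have neither constructed such a model nor ruled one out.
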